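\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\Ew}{\mathcal E_{\sf w}}
\newcommand{\Es}{\mathcal E_{\sf s}}
\newcommand{\EE}{\mathcal E}
\newcommand{\PA}{{\sf PA}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\leT}{\leq_{\sf T}}
\newcommand{\geT}{\geq_{\sf T}}

\title[Bottlenecks among Muchnik Degrees]{There are Bottlenecks among\\ the effectively closed Muchnik Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Muchnik degrees of non-empty $\Pi^0_1$ subsets of Cantor space include degrees $\dg b<\dg a<\dg 1$ such that every degree above $\dg b$ is comparable with $\dg a$. Hence, the two-quantifier theory of this ordering differs from that of its Medvedev counterpart. We also decide the part of that theory with two universal and any number of existential quantifiers.
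\end{abstract}

\maketitle

\section{Introduction}
Once an ordering of degrees is known to be dense, one wants to know how freely a new degree can be placed. The simplest test is this: \emph{can we always go around an intermediate degree?} In other words, does the ordering satisfy the sentence
\[
\forall \dg a\,\forall \dg b\;\bigl(\dg b<\dg a<\dg 1\;\to\;\exists \dg x\,(\dg b\leq \dg x\ \&\ \dg x\not\leq \dg a\ \&\ \dg a\not\leq \dg x)\bigr)\,?\tag{\sf Inc}
\]
The recursively enumerable Turing degrees do, by Robinson's interpolation theorem. See \cite{rob}.

We consider the two standard orderings of non-empty $\Pi^0_1$ subsets of $2^\omega$. A set $P$ is \emph{Muchnik reducible} to $Q$ if every member of $Q$ computes a member of $P$. It is \emph{Medvedev reducible} to $Q$ if one Turing functional does this for all members of $Q$. The degrees form distributive lattices $\Ew$ and $\Es$, respectively, with bottom $\dg 0$ and top $\dg 1$. They measure how hard it is to complete a consistent recursively enumerable theory, the non-zero degrees being those of the essentially undecidable theories. See \cite{js} and the surveys \cite{hin,sim11}.

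Much of the structure theory of the two lattices runs in parallel. Binns and Simpson \cite{bs} embedded all finite distributive lattices in both, and Binns \cite{bin} proved a splitting theorem for both. Cenzer and Hinman \cite{ch} showed that $\Es$ is dense. Cole and Kihara \cite{ck} went on to decide the whole $\forall\exists$-theory of $(\Es,\leq,\dg 0,\dg 1)$. Shafer \cite{sha} proved that the four-quantifier theories of both orderings are undecidable. The density of $\Ew$ was open for a long time, until Binns, Shore and Simpson \cite{bss} established it by means of hyperarithmetical theory.

This leaves the question whether the parallel extends from density to all $\forall\exists$-sentences, so that the procedure of Cole and Kihara also works for $\Ew$. We show that it does not.

\begin{theorem}\label{main}
For every $\dg c>\dg 0$ in $\Ew$, there are $\dg c>\dg a_0>\dg a_1>\cdots$ in $\Ew$ such that, for all $n$ and all $\dg x\in\Ew$,
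\[ \dg x\leq \dg a_n\quad\text{or}\quad \dg a_n\leq \dg x\vee \dg a_{n+1}.\]
In particular, every degree above $\dg a_{n+1}$ is comparable with $\dg a_n$.
\end{theorem}

Thus {\sf Inc} fails in $\Ew$. Since it holds in $\Es$, we have:

\begin{cor}\label{differ}
The orderings $\Ew$ and $\Es$ have different $\forall\exists$-theories.
\end{cor}

The constant $\dg 1$ is not needed for this, since it can be traded for a third universal quantifier. No purely existential sentence separates the two orderings, since every finite partial order embeds in both.

In a number of cases, the bottlenecks we construct are the only new obstacle to extending an embedding. This gives our second result.

\begin{theorem}\label{decide}
Let $\psi$ range over quantifier-free formulas in $\leq,\dg 0,\dg 1$. Truth in $\Ew$ is decidable for sentences of the forms
\[\forall u_1\forall u_2\,\exists\vec x\;\psi\qquad\text{and}\qquad \forall u_1\ldots\forall u_n\,(u_1\leq\dots\leq u_n\to\exists \vec x\;\psi).\]
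\end{theorem}

We do not decide the full $\forall\exists$-theory of $\Ew$.

Section~\ref{prelim} fixes our notation and derives Theorem~\ref{main} from a single lemma. Section~\ref{medv} verifies {\sf Inc} in $\Es$. The lemma is proved in Section~\ref{much}, and Theorem~\ref{decide} in Section~\ref{ext}.

\section{Some Preliminaries}\label{prelim}
\emph{Reals} are elements of $\omega^\omega$ and \emph{strings} are elements of $\omega^{<\omega}$. A \emph{tree} is a non-empty recursive set of strings that is closed under initial segments. It may be infinitely branching. We write $[T]$ for the set of paths through $T$, and $X\up$ for the set of reals that compute a member of $X$. We abbreviate $[T]\up$ to $T\up$ and $\{v\}\up$ to $v\up$.

A \emph{problem} is a set of the form $T\up$. Every problem is $\Sigma^0_3$. Conversely, if $X$ is $\Sigma^0_3$, then $X\up$ is a problem. To see this, define $X$ by $\exists i\,\forall n\,\exists m\,\rho(x\res m,i,n)$ with $\rho$ recursive. The triples $(i,x,f)$, where $f(n)$ is the least suitable $m$, form a $\Pi^0_1$ set, and each triple has the Turing degree of its $x$. Both conversions are effective. So problems are effectively closed under finite intersections and under unions of recursive sequences.

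\subsection{A Result by Simpson}
Let $\PA$ be the problem consisting of the reals that compute a completion of Peano Arithmetic. We use the Embedding Lemma of \cite{sim07}.

\begin{theorem}[Simpson]
If $X\subseteq\omega^\omega$ is $\Sigma^0_3$ and $P\subseteq 2^\omega$ is non-empty and $\Pi^0_1$, then $X\cup P$ is Muchnik equivalent to a non-empty $\Pi^0_1$ subset of $2^\omega$.
\end{theorem}

By Scott's basis theorem, $\PA\subseteq P\up$ for every such $P$. So $P\mapsto P\up$ identifies $\Ew$ with the collection $\EE$ of all problems that include $\PA$, ordered by \emph{reverse} inclusion. Under this identification, join is intersection, $\dg 0$ is $\omega^\omega$ and $\dg 1$ is $\PA$.

\subsection{Names and finite Extensions}
A \emph{name} for a real $v$ consists of an index of a tree with exactly one path $Z$, together with an $e$ such that $v=\Phi_e^Z$. The nameable reals are the hyperarithmetical ones, but we only need the following facts. Names can be found effectively for:
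\begin{itemize}
\item a real computed from a named real by a given index;
\item the jump of a named real;
\item the join of a sequence of reals given by a recursive sequence of names.
\end{itemize}
For the second item, note that $\{Z\oplus Z'\}$ is $\Pi^0_2$, and add least witnesses as above. For the third, note that the join of the paths is the only member of a $\Pi^0_1$ set.

For a real $u$ and a string $\sigma$, let $\Phi^{u\oplus\sigma}$ be the initial segment of the output that the functional $\Phi$ produces within $|\sigma|$ steps, without reading past the end of $\sigma$. This string is computable from $u$ and is monotone in $\sigma$. The next lemma is folklore. Its second part is a variant of Spector's construction of upper bounds \cite{spe}.

\begin{lemma}\label{generic}
Let $R$ be a tree.
\begin{enumerate}[i.]
\item Suppose $u\notin R\up$. Given $\Phi$ and $\sigma$, we can find, uniformly in $u'$, a string $\tau\supseteq\sigma$ such that $\Phi^{u\oplus g}\notin[R]$ for every real $g\supset\tau$. In particular, $u\oplus g\notin R\up$ if $g$ is $2$-generic relative to $u$.
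\item Suppose $h_0\leT h_1\leT\cdots$ all lie outside $R\up$. Then they have an upper bound $w\notin R\up$ with $w\leT(\bigoplus_k h_k)'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Search for a $\tau\supseteq\sigma$ such that either $\Phi^{u\oplus\tau}\notin R$ or no extension of $\tau$ gives a longer output. If there were none, then $u$ could lengthen the output again and again without leaving $R$, and so would compute a path.

(ii) We build $w$ as an array. At the start of stage $k$, the columns $j<k$ are finite variants of the $h_j$, and finitely many other values are fixed. Put $u:=\bigoplus_{j<k}h_j$. The final $w$ is computed by a known index from $u\oplus g$, where $g$ lists the values that are still open. By (i), we can fix finitely many of these so as to ensure $\Phi_k^w\notin[R]$. We then fill the rest of column $k$ from $h_k$.
\end{proof}

\subsection{A Reduction}
All our bottlenecks come from the following lemma.

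\begin{lemma}\label{key}
Let $C\in\EE$ and let $v\notin C$ be nameable. Suppose that every $X\in\EE$ with $v\in X$ includes $C$. Then there are $A\in\EE$ and a nameable $w\geT v$ such that:
\begin{enumerate}[i.]
\item $C\subsetneq A\subseteq C\cup v\up$ and $w\notin A$;
\item every $X\in\EE$ that meets $w\up\setminus A$ includes $A$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} from Lemma~\ref{key}]
Let $C\in\EE$ correspond to $\dg c$. The hypothesis of the lemma holds for $C$ and any recursive $v$. Moreover, the pair $A,w$ in the conclusion again satisfies the hypothesis. By iteration, we get $C\subsetneq B_0\subsetneq B_1\subsetneq\cdots$ in $\EE$ and reals $w_n$ with $B_{n+1}\subseteq B_n\cup w_n\up$, such that every $X\in\EE$ that meets $w_n\up\setminus B_n$ includes $B_n$. So each $X\in\EE$ satisfies $B_n\subseteq X$ or $X\cap B_{n+1}\subseteq B_n$. Let $\dg a_n$ be the degree of $B_n$.
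\end{proof}

\section{The Medvedev Degrees}\label{medv}
The sentence {\sf Inc} falls under the decision procedure of \cite{ck}. We give a short direct verification. It plays the complexity of the ordering against that of an index set, as is done for $\Ew$ in \cite{bss} and for interpretability in \cite{pmv}.

\begin{theorem}\label{medvinc}
{\sf Inc} holds in $\Es$.
\end{theorem}

\begin{proof}
Let $I$ and $J$ be disjoint $\Sigma^0_3$ sets that no $\Delta^0_3$ set separates. Choose recursive functions $\alpha(e,n,s)$ and $\beta(e,n,s)$, non-decreasing in $n$ and in $s$, such that $e\in I$ iff some $\alpha(e,n,\cdot)$ is unbounded, and $e\in J$ iff some $\beta(e,n,\cdot)$ is unbounded.

Fix $e$. Call $(n,m,i)$ \emph{constrained} if, for some $s$, the computation $\varphi_i(i)$ halts within $s$ steps, $i<\alpha(e,n,s)$ and $m=\beta(e,n,s)$. Let $\dg d_e$ be the degree of the non-empty $\Pi^0_1$ set of all $f\colon\omega^3\to 2$ with $f(n,m,i)\neq\varphi_i(i)$ for every constrained triple.

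Suppose $e\in I$. Take $n$ with $\alpha(e,n,\cdot)$ unbounded, and let $m$ be the final value of $\beta(e,n,\cdot)$. Then $f(n,m,\cdot)$ is always a two-valued diagonally non-recursive function, so $\dg d_e=\dg 1$. Suppose $e\in J$, and let $n_0$ be least with $\beta(e,n_0,\cdot)$ unbounded. Only finitely many triples with $n<n_0$ are constrained. For $n\geq n_0$, we decide whether $(n,m,i)$ is constrained by waiting until $\beta(e,n,s)>m$. So $\dg d_e=\dg 0$.

Now let $\dg b<\dg a<\dg 1$. By compactness, Medvedev reducibility between $\Pi^0_1$ subsets of $2^\omega$ is $\Sigma^0_3$. So the sets
\[ I^\ast:=\{e\mid \dg a\leq\dg b\vee\dg d_e\}\quad\text{and}\quad J^\ast:=\{e\mid\dg d_e\leq\dg a\}\]
are $\Sigma^0_3$. We have $I^\ast\cap J=J^\ast\cap I=\emptyset$. If $I^\ast\cup J^\ast$ were $\omega$, then $\Sigma^0_3$-reduction would yield a $\Delta^0_3$ set separating $I$ and $J$. Hence some $e$ is in neither set, and we take $\dg x:=\dg b\vee\dg d_e$.
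\end{proof}

\section{The Muchnik Degrees}\label{much}
We turn to Lemma~\ref{key}. The idea is to put $X\cap w\up$ into $A$ for every $X$ that is not going to include $A$. The list of these $X$ need not be $\Sigma^0_3$. We will therefore let reals below $w$ carry the required information, in such a way that any real carrying false information is in $A$ already.

\subsection{Paying for Changes of Mind}
We code a real as a limit of guesses, where every change of mind costs a step along a given tree. Advancing along a tree at each change of mind is familiar from the Embedding Lemma and from \cite{hk}. We interleave coding and forcing as in Friedberg's jump inversion \cite{fri}.

Fix a tree $T$. A \emph{position} is a tuple $(\gamma;t_0,\dots,t_{|\gamma|})$, where $\gamma$ is a string, the \emph{guess}, and the $t_c$ are nodes of $T$, the \emph{receipts}. The initial position is $(\emptyset;\emptyset)$. There are two kinds of moves.
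\begin{itemize}
\item We may \emph{advance} by $i$, to $(\gamma\cat i;t_0,\dots,t_{|\gamma|},\emptyset)$.
\item If $c\leq|\gamma|$ and $t_c\cat i\in T$, we may \emph{retreat to level $c$, paying $i$}. The new position is $(\gamma\res c;t_0,\dots,t_{c-1},t_c\cat i)$.
\end{itemize}
A \emph{$T$-play} is a finite or infinite sequence of moves from the initial position. We code moves by numbers, so that plays are strings or reals.

Let $y$ be an infinite play, with successive guesses $\gamma_s$. Suppose that $y$ retreats to some level infinitely often, and let $c$ be the least such level. From some point on, the receipt $t_c$ is never discarded and keeps growing. So $y\in T\up$. If there is no such level, we call $y$ \emph{convergent}. In that case $|\gamma_s|$ tends to infinity and the $\gamma_s$ converge to a real $\lim y\leT y'$.

\begin{lemma}\label{definable}
Let $\mathcal P$ be a $\Pi^0_1$ set of pairs of reals. Then
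\[ T\up\cup\{u\oplus y\mid y\text{ is a convergent $T$-play and }(u\oplus y,\lim y)\in\mathcal P\}\up\]
is a problem. A tree for it can be found effectively from $T$ and $\mathcal P$.
\end{lemma}

\begin{proof}
Define $(x,Z)\in\mathcal P$ by $\forall n\,\rho(x\res n,Z\res n)$, with $\rho$ recursive. Let $X$ consist of the $x=u\oplus y$ such that $y$ is an infinite $T$-play and, for every $n$, there are infinitely many $s$ with $|\gamma_s|\geq n$ and $\rho(x\res n,\gamma_s\res n)$. This set is $\Pi^0_2$. If the play $y$ is convergent, then $x\in X$ iff $(x,\lim y)\in\mathcal P$. If it is not, then $x\in T\up$. So the displayed set is $T\up\cup X\up$.
\end{proof}

\subsection{Morphisms}
A \emph{morphism} from a tree $T$ to a tree $R$ is a map $T\to R$ that preserves length and inclusion. Let $(T\Rightarrow R)$ be the set of reals that compute one. Morphisms send paths to paths, and a path $z$ through $R$ yields the morphism $t\mapsto z\res|t|$. So
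\begin{equation}\label{mp}
T\up\cap(T\Rightarrow R)\subseteq R\up\subseteq(T\Rightarrow R).
\end{equation}
We code a morphism by listing its values along a fixed enumeration of all strings in which initial segments come first, with a dummy value for strings outside $T$. The finite lists that violate none of the conditions on a morphism form a tree $M(T,R)$. Thus $(T\Rightarrow R)=M(T,R)\up$ is a problem.

The next lemma says that an arbitrary real can be coded without creating a morphism from $T$ or a path through $T$.

\begin{lemma}\label{coding}
Let $T$ be a tree and let $v$ and $Z$ be reals. There is a convergent $T$-play $y$ with $\lim y=Z$, computable uniformly from $Z\oplus v''$ and an index of $T$, such that:
\begin{enumerate}[i.]
\item for every tree $R$, if $v\oplus y\in(T\Rightarrow R)$, then $v\in(T\Rightarrow R)$;
\item if $v\oplus y\in T\up$, then $v\in T\up$.
\end{enumerate}
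\end{lemma}

\begin{proof}
Using $0''$, we assign to each $c$ a pair $(\Phi,N)$ of a functional and a tree, so that every pair occurs infinitely often. We build finite plays $p_0\subset p_1\subset\cdots$, where $p_c$ ends with guess $Z\res c$ and with $t_c=\emptyset$. The play $p_0$ is empty.

Suppose $p_c$ is given. Let $Q_c$ be the set of finite plays that extend $p_c$, make no further retreat to a level below $c$, and end with a guess of length $c$. This guess must be $Z\res c$. An \emph{excursion} from $q\in Q_c$ is a finite play that extends $q$ and makes no further retreat to a level $\leq c$. An excursion does not change $t_c$, and an excursion followed by a retreat to level $c$ is again in $Q_c$.

Let $(\Phi,N)$ be the pair assigned to $c$. We call $\Phi^{v\oplus q}$ the \emph{output} of $q$. We say that $q\in Q_c$ \emph{wins} if its output is not in $N$, or if the outputs of the excursions from $q$ have bounded length. This is a $\Sigma^0_2$ property relative to $v$. Let $q$ be the least winning member of $Q_c$, if there is one, and $p_c$ otherwise. Let $p_{c+1}$ be $q$ followed by an advance by $Z(c)$.

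The union $y$ of the $p_c$ is convergent with limit $Z$, and it is computable from $Z\oplus v''$. Note that all sufficiently long initial segments of $y$ are excursions from the $q$ chosen at stage $c$.

Suppose that $\Phi^{v\oplus y}\in[N]$. Take a stage $c$ for $(\Phi,N)$ so late that the output of $p_c$ is non-empty. No member of $Q_c$ wins, since otherwise $\Phi^{v\oplus y}$ would leave $N$ or be partial. So we have:
\begin{itemize}
\item[$(\dagger)$] Every $q\in Q_c$ has its output in $N$. Given $q\in Q_c$ and $n$, a search recursive in $v$ finds an excursion from $q$ whose output has length at least $n$.
\end{itemize}

For (i), we apply this with $N=M(T,R)$. By recursion on $t\in T$, we define plays $q_t\in Q_c$ that end with $t_c=t$. Put $q_\emptyset:=p_c$. Given $q_t$ and $t\cat i\in T$, find an excursion from $q_t$ whose output is long enough to list a value for $t\cat i$. Then retreat to level $c$, paying $i$. The result is $q_{t\cat i}$. Let $\mu(\emptyset):=\emptyset$ and, for $t\neq\emptyset$, let $\mu(t)$ be the value that the output of $q_t$ lists for $t$. These outputs lie in $M(T,R)$ and increase along $T$. So $\mu$ is a morphism, and $\mu\leT v$.

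For (ii), we take $N=T$ and pay with the output itself. We define $q_0\subset q_1\subset\cdots$ in $Q_c$ such that the output $\sigma_n$ of $q_n$ has length greater than $n$, and $q_n$ ends with $t_c=\sigma_n\res n$. Put $q_0:=p_c$. Given $q_n$, find an excursion whose output has length greater than $n+1$. Then retreat to level $c$, paying $\sigma_n(n)$. This move is allowed, since $\sigma_n\in T$ by $(\dagger)$. The result is $q_{n+1}$. The union of the $\sigma_n$ is a path through $T$ that is recursive in $v$.
\end{proof}

We now let the play code a real from which the play itself can be computed.

\begin{lemma}\label{step}
From a name for $v$ and a tree $T$, we can effectively find a name for a real $h>_{\sf T}v$ such that:
\begin{enumerate}[i.]
\item for every tree $R$, if $h\in(T\Rightarrow R)$, then $v\in(T\Rightarrow R)$;
\item if $h\in T\up$, then $v\in T\up$;
\item $T\up\cup h\up$ is a problem;
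\item given also a tree $R$, we can effectively find a tree for the problem
\[ L:=\begin{cases}T\up&\text{if }v\in(T\Rightarrow R),\\ T\up\cup h\up&\text{otherwise.}\end{cases}\]
\end{enumerate}
\end{lemma}

\begin{proof}
Find a name for $v'''$. Let $S$ be its tree and $Z$ the path through $S$. Take $y$ as in Lemma~\ref{coding} and put $h:=v\oplus y$. This gives (i) and (ii). Since $Z$ computes $v''$, we can find $e$ with $h=\Phi_e^Z$. So we have a name for $h$. From $h'\geT Z\geT v'''$, we get $h\not\leT v$.

Let $\mathcal P$ be the $\Pi^0_1$ set of pairs $(x,Y)$ such that $Y\in[S]$ and $x$ agrees with $\Phi_e^Y$ wherever the latter is defined. Its only member is $(h,Z)$. So Lemma~\ref{definable} gives (iii). As $(T\Rightarrow R)$ is $\Sigma^0_3$, we can find $d$ such that $\Phi_d^Z(0)$ halts iff $v\in(T\Rightarrow R)$. For (iv), we add to $\mathcal P$ the $\Pi^0_1$ condition that $\Phi_d^Y(0)$ does not halt.
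\end{proof}

\subsection{The Proof of Lemma~\ref{key}}

\begin{proof}[Proof of Lemma~\ref{key}]
Apply Lemma~\ref{step} to $v$ and a tree for $C$, obtaining $h$. Then $A_0:=C\cup h\up$ is in $\EE$, it properly includes $C$, and it does not contain $v$. Fix a recursive list $R_0,R_1,\dots$ of trees such that every $R_k\up$ is in $\EE$ and every member of $\EE$ is $R_k\up$ for infinitely many $k$.

We effectively construct names for reals $h_k$, and trees $T_0\subseteq T_1\subseteq\cdots$. We write $A_k$ for $T_k\up$. The tree $T_k$ consists of the empty string and of the strings $i\cat\sigma$ with $i\leq k$ and $\sigma\in J_i$, for trees $J_i$ that we specify along the way. We start with $h_0:=v$ and a tree $J_0$ for $A_0$. At step $k$, we apply Lemma~\ref{step} to $h_k$, $T_k$ and $R_k$. This yields a real $h_{k+1}$ and a problem $L_k$. We let $J_{k+1}$ be a tree for $L_k\cap R_k\up$.

Call $k$ \emph{active} if $h_k\notin(T_k\Rightarrow R_k)$. The construction never has to know which $k$ are active. Still, we have
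\[ A_{k+1}=\begin{cases}A_k\cup(h_{k+1}\up\cap R_k\up)&\text{if $k$ is active,}\\ A_k&\text{otherwise.}\end{cases}\]
Put $A:=\bigcup_kA_k$. Since the sequence of trees is recursive, $A\in\EE$. Clearly, $C\subsetneq A\subseteq C\cup v\up$.

\medskip\noindent\emph{Claim 1. No $h_k$ is in $A$.}

Both sequences increase, so it suffices to show $h_k\notin A_k$. This holds for $k=0$. Suppose it holds for $k$. Then $h_{k+1}\notin A_k$, by Lemma~\ref{step}(ii). If $k$ is not active, we are done. If $k$ is active, then $h_{k+1}\notin(T_k\Rightarrow R_k)$, by Lemma~\ref{step}(i). So $h_{k+1}\notin R_k\up$, by \eqref{mp}, and again $h_{k+1}\notin A_{k+1}$.

\medskip\noindent\emph{Claim 2. If $k$ is not active, then $A_k\subseteq R_k\up$.}

Write $R$ for $R_k$. We first show, by downward induction, that $h_j\in(T_j\Rightarrow R)$ for all $j\leq k$. For $j=k$, this is our assumption. If $h_{j+1}$ computes a morphism from $T_{j+1}$ to $R$, then, by restriction, it computes one from $T_j$ to $R$. So $h_j$ computes one too, by Lemma~\ref{step}(i).

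Now let $z\in A_k$, and let $j$ be least with $z\in A_j$. If $z\notin C$, then $z\geT h_j$, by the definition of $A_j$. So $z\in T_j\up\cap(T_j\Rightarrow R)\subseteq R\up$. Suppose $z\in C$. The set $(T_0\Rightarrow R)\cup\PA$ is in $\EE$ and contains $v$. By the hypothesis of the lemma, it contains $z$. Since $z\in T_0\up$ and $\PA\subseteq R\up$, we find $z\in R\up$ in either case. This proves the claim.

\medskip
By Claim~1 and Lemma~\ref{generic}(ii), the $h_k$ have a nameable upper bound $w\notin A$. Suppose that $X\in\EE$ contains a real $z\in w\up\setminus A$. No $k$ with $R_k\up=X$ is active, since otherwise $z\in A_{k+1}$. By Claim~2, we have $A_k\subseteq X$ for infinitely many $k$. Hence $A\subseteq X$.
\end{proof}

This completes the proof of Theorem~\ref{main}. With Theorem~\ref{medvinc}, we obtain Corollary~\ref{differ}.

\section{Extensions of Embeddings}\label{ext}
Fix $U_1,\dots,U_n\in\EE$. The \emph{type} of a real $z\notin\PA$ is $\{i\mid z\in U_i\}$. Let $P$ be the set of types that occur. It has a least element $o$ under inclusion, the type of the recursive reals. For $p\in P$, let $F_p$ be the set of reals of type $p$, and put
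\[ U_{\geq p}:=\bigcap_{i\in p}U_i,\qquad U_{>p}:=\PA\cup\bigcup\{U_{\geq q}\mid q\in P,\ q\supsetneq p\}.\]
Both sets are in $\EE$, and $F_p=U_{\geq p}\setminus U_{>p}$.

\subsection{Independent Witnesses}
The next lemma extends the density argument of Binns, Shore and Simpson \cite{bss} to several sets at once. The use of ill-founded trees against the $\Pi^1_1$ complexity of Muchnik reducibility is theirs.

\begin{lemma}\label{indep}
Let $p_1,\dots,p_k\in P$, with repetitions allowed. There are $W_i\in\EE$ with $W_i\subseteq U_{\geq p_i}$, and reals $z_i\in W_i\cap F_{p_i}$, such that $z_i\notin W_j$ for $j\neq i$, except possibly when $o\neq p_j\subsetneq p_i$.
\end{lemma}

\begin{proof}
Let $S_e$ be a tree for the $e$th $\Pi^0_1$ subset of $\omega^\omega$. Put $C_o:=\PA$, and $C_p:=U_{>p}$ for $p\neq o$. We first find, effectively in $e$, sets $W_p(e)\in\EE$ with $W_p(e)\subseteq U_{\geq p}$ such that:
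\begin{itemize}
\item if $[S_e]=\emptyset$, then $W_p(e)=C_p$;
\item if $[S_e]\neq\emptyset$, then $W_p(e)$ meets $F_p$.
\end{itemize}

Suppose $p\neq o$. Take trees $T$ for $U_{>p}$ and $N$ for $U_{\geq p}$. Let $W_p(e)$ be the problem that Lemma~\ref{definable} provides for $\mathcal P:=\{(u\oplus y,Z)\mid u\in[N],\ Z\in[S_e]\}$. The first item is clear. For the second, take $Z\in[S_e]$. Since $F_p\neq\emptyset$, there is a $v\in[N]\setminus U_{>p}$. Lemma~\ref{coding}(ii) gives a $y$ with $v\oplus y\in W_p(e)\cap F_p$.

Suppose $p=o$. Take a tree $R$ for $U_{>o}$. It has no recursive path. By Lemma~\ref{generic}(i), there is a map $\kappa\leT 0'$ on strings with $\kappa(\emptyset)=\emptyset$ and $\kappa(\nu\cat i)\supseteq\kappa(\nu)\cat i$, such that $\Phi_{|\nu|}^g\notin[R]$ whenever $g\supset\kappa(\nu\cat i)$. Let $X_e$ consist of the reals $\bigcup_m\kappa(Z\res m)$ for $Z\in[S_e]$. This set is $\Pi^0_1$ relative to $0'$, since $Z$ can be read off step by step. So it is $\Pi^0_2$. It is included in $F_o$. Put $W_o(e):=\PA\cup X_e\up$.

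Let $D(i)$ be the set of $j\neq i$ for which we do not have $o\neq p_j\subsetneq p_i$. Then $C_{p_j}\cap F_{p_i}=\emptyset$ for $j\in D(i)$. Say that $i$ \emph{fails} at $\vec e=(e_1,\dots,e_k)$ if
\[ W_{p_i}(e_i)\cap F_{p_i}\subseteq\bigcup_{j\in D(i)}W_{p_j}(e_j).\]
This is a $\Pi^1_1$ relation of $i$ and $\vec e$. We need an $\vec e$ at which no $i$ fails.

Suppose there is none. Every total $\Pi^1_1$ relation on the natural numbers has a $\Delta^1_1$ selector; see \cite[Chapter II]{sac}. So there is a $\Delta^1_1$ function $f$ such that $f(\vec e\,)$ always fails at $\vec e$. The relations $f(\vec e\,)=i$ are $\Sigma^1_1$. By the $k$-fold recursion theorem, there is an $\vec e$ such that, for each $i$, we have $[S_{e_i}]\neq\emptyset$ iff $f(\vec e\,)=i$. Let $i:=f(\vec e\,)$. Then $W_{p_i}(e_i)$ meets $F_{p_i}$, while $W_{p_j}(e_j)=C_{p_j}$ misses $F_{p_i}$ for all $j\in D(i)$. So $i$ does not fail at $\vec e$, contradicting the choice of $f$.
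\end{proof}

\begin{remark}
It follows that, in spite of Theorem~\ref{main}, every finite distributive lattice embeds in every non-trivial interval of $\Ew$. Take $U_1\supsetneq U_2$ and $p_1=\dots=p_k=\{1\}$. Put $B:=U_2\cup\bigcup_{i\neq j}(W_i\cap W_j)$. Then $I\mapsto B\cup\bigcup_{i\in I}W_i$ embeds the lattice of subsets of $\{1,\dots,k\}$ between $U_2$ and $U_1$.
\end{remark}

\subsection{A Criterion}
A \emph{diagram} is a preorder $\preceq$ on variables $u_1,\dots,u_n,x_1,\dots,x_m$. A \emph{realisation} over $\vec U$ assigns to each variable $s$ a set $X_s\in\EE$ such that $X_{u_i}=U_i$, and $t\preceq s$ iff $X_s\subseteq X_t$. We call the diagram \emph{admissible for $P$} if we can assign a type $p(s,t)\in P$ to every pair with $t\not\preceq s$ so that:
\begin{enumerate}[{\sf A}1.]
\item if $u_i\preceq u_j$, then every type in $P$ that contains $j$ contains $i$;
\item $p(s,t)$ contains every $i$ with $u_i\preceq s$, and no $i$ with $t\preceq u_i$;
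\item if $t\preceq s'$, then we do not have $o\neq p(s',t')\subsetneq p(s,t)$.
\end{enumerate}
We call $\vec U$ \emph{tight} if, for each $p\neq o$, every $X\in\EE$ that meets $F_p$ includes $U_{>p}$.

\begin{theorem}\label{crit}
Every diagram that is admissible for $P$ has a realisation over $\vec U$. If $\vec U$ is tight, then the converse holds.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{indep} to the types $p(s,t)$, obtaining $W_{s,t}$ and $z_{s,t}$. Put
\[ X_t:=\PA\cup\bigcup\{U_i\mid t\preceq u_i\}\cup\bigcup\{W_{s',t'}\mid t\preceq s',\ t'\not\preceq s'\}.\]
Clearly, $t\preceq s$ implies $X_s\subseteq X_t$. By {\sf A}1 and {\sf A}2, we have $X_{u_i}=U_i$. Suppose $t\not\preceq s$. Then $z_{s,t}\in W_{s,t}\subseteq X_s$. By {\sf A}2, the real $z_{s,t}$ is in no $U_i$ with $t\preceq u_i$. If $t\preceq s'$, then $s'\neq s$, so $z_{s,t}\notin W_{s',t'}$ by {\sf A}3. Thus $z_{s,t}\notin X_t$.

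Conversely, suppose that $\vec U$ is tight and that we have a realisation. For $t\not\preceq s$, let $p(s,t)$ be the type of some real in $X_s\setminus X_t$. Then {\sf A}1 and {\sf A}2 are immediate. If $t\preceq s'$, then $X_t$ meets $F_{p(s',t')}$. If moreover $p(s',t')\neq o$, then $X_t$ contains all reals of strictly larger type. This gives {\sf A}3.
\end{proof}

\subsection{The Proof of Theorem~\ref{decide}}
Call a family $P$ of subsets of $\{1,\dots,n\}$ a \emph{forest} if it has a least element $o$ and, for each $p\in P\setminus\{o\}$, the members of $P$ that include $p$ form a chain.

\begin{lemma}\label{forest}
Every forest is the set of types of a tight tuple.
\end{lemma}

\begin{proof}
Add a greatest element $\top$ to $P\setminus\{o\}$. Every $p\in P\setminus\{o\}$ now has a unique immediate successor $p^+$. Working downwards, we define $A_p\in\EE$ and nameable reals $w_p\notin A_p$ such that every $X\in\EE$ that meets $w_p\up\setminus A_p$ includes $A_p$. Put $A_\top:=\PA$, and let $w_\top$ be recursive.

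Suppose $A_q$ and $w_q$ are given, and let $p_1,\dots,p_r$ be the $p$ with $p^+=q$. Identify $\mathbb Z$ recursively with $\omega$. Take a $g\in\mathbb Z^\omega$ that is $2$-generic relative to $w_q\oplus 0'$ and recursive in $(w_q\oplus 0')''$. Let $K$ be the characteristic function of $0'$, and put $v_{p_i}:=w_q\oplus(g+iK)$. Each $g+iK$ is $2$-generic relative to $w_q$. So $v_{p_i}\notin A_q$, by Lemma~\ref{generic}(i). For $i\neq j$, the join $v_{p_i}\oplus v_{p_j}$ computes $0'$ and hence is in $\PA$. Lemma~\ref{key} applies to $A_q$ and $v_{p_i}$. It provides $A_{p_i}$ and $w_{p_i}$.

Put $D_p:=A_p\setminus A_{p^+}$. This is a non-empty subset of $v_p\up\setminus\PA$, and $A_p$ is the union of $\PA$ and the $D_q$ with $q\supseteq p$. We claim that the $D_p$ are pairwise disjoint. If $p\subsetneq q$, then $D_q\subseteq A_{p^+}$. If $p$ and $q$ are incomparable, then there are distinct $p'\supseteq p$ and $q'\supseteq q$ with the same immediate successor. We have $v_p\geT v_{p'}$ and $v_q\geT v_{q'}$, so $v_p\up\cap v_q\up\subseteq\PA$.

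Let $U_i:=\omega^\omega$ for $i\in o$, and $U_i:=\PA\cup\bigcup\{A_p\mid i\in p\in P\}$ otherwise. The reals in $D_p$ have type $p$. All other reals outside $\PA$ have type $o$, and the recursive reals are among these. So the set of types is $P$. For $p\neq o$, we have $U_{>p}=A_{p^+}$ and $F_p=D_p\subseteq w_{p^+}\up\setminus A_{p^+}$. Hence $\vec U$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decide}]
We treat $\dg 0$ and $\dg 1$ as two further $u_i$, where the index of the first belongs to all types and the index of the second to none. The truth value of $\psi$ depends only on the diagram of its arguments. By Theorem~\ref{crit} and Lemma~\ref{forest}, the following are equivalent:
\begin{enumerate}[a.]
\item $\exists\vec x\,\psi$ holds of all tuples whose set of types is a forest;
\item for every forest $P$ that treats the two constants as described, some diagram that satisfies $\psi$ is admissible for $P$.
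\end{enumerate}
Condition (b) is a finite check.

The types of two degrees, together with the constants, always form a forest. So (a) expresses the truth of a sentence of the first form. The types of a chain of degrees form a chain. So (a), applied to the formula $u_1\leq\dots\leq u_n\to\psi$, expresses the truth of a sentence of the second form.
\end{proof}

\begin{question}
The types of three degrees need not form a forest. In that case, Theorem~\ref{crit} only gives us a sufficient condition. Is the full $\forall\exists$-theory of the ordering $\Ew$ decidable?
\end{question}

\begin{thebibliography}{99}

\bibitem{bin} S. Binns. A splitting theorem for the Medvedev and Muchnik lattices. \emph{Mathematical Logic Quarterly}, 49:327--335, 2003.

\bibitem{bss} S. Binns, R.A. Shore, and S.G. Simpson. Mass problems and density. \emph{Journal of Mathematical Logic}, 16:1650006, 2016.

\bibitem{bs} S. Binns and S.G. Simpson. Embeddings into the Medvedev and Muchnik lattices of $\Pi^0_1$ classes. \emph{Archive for Mathematical Logic}, 43:399--414, 2004.

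\bibitem{ch} D. Cenzer and P.G. Hinman. Density of the Medvedev lattice of $\Pi^0_1$ classes. \emph{Archive for Mathematical Logic}, 42:583--600, 2003.

\bibitem{ck} J.A. Cole and T. Kihara. The $\forall\exists$-theory of the effectively closed Medvedev degrees is decidable. \emph{Archive for Mathematical Logic}, 49:1--16, 2010.

\bibitem{fri} R. Friedberg. A criterion for completeness of degrees of unsolvability. \emph{The Journal of Symbolic Logic}, 22:159--160, 1957.

\bibitem{hk} K. Higuchi and T. Kihara. Inside the Muchnik degrees II: The degree structures induced by the arithmetical hierarchy of countably continuous functions. \emph{Annals of Pure and Applied Logic}, 165:1201--1241, 2014.

\bibitem{hin} P.G. Hinman. A survey of Mu\v{c}nik and Medvedev degrees. \emph{The Bulletin of Symbolic Logic}, 18:161--229, 2012.

\bibitem{js} C.G. Jockusch and R.I. Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Transactions of the American Mathematical Society}, 173:33--56, 1972.

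\bibitem{pmv} F. Pakhomov, J. Murwanashyaka, and A. Visser. There are no minimal essentially undecidable theories. arXiv preprint, 2022.

\bibitem{rob} R.W. Robinson. Interpolation and embedding in the recursively enumerable degrees. \emph{Annals of Mathematics}, 93:285--314, 1971.

\bibitem{sac} G.E. Sacks. \emph{Higher Recursion Theory}. Springer, Berlin, 1990.

\bibitem{sha} P. Shafer. Coding true arithmetic in the Medvedev degrees of $\Pi^0_1$ classes. \emph{Annals of Pure and Applied Logic}, 163:321--337, 2012.

\bibitem{sim07} S.G. Simpson. An extension of the recursively enumerable Turing degrees. \emph{Journal of the London Mathematical Society}, 75:287--297, 2007.

\bibitem{sim11} S.G. Simpson. Mass problems associated with effectively closed sets. \emph{Tohoku Mathematical Journal}, 63:489--517, 2011.

\bibitem{spe} C. Spector. On degrees of recursive unsolvability. \emph{Annals of Mathematics}, 64:581--592, 1956.

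\end{thebibliography}

\end{document}
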